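\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent{\bf #1:}\ \ignorespaces}
  {\qed\par\medskip}

\begin{document}

\title{A Short Proof of Pieri's Rule for Schubert Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sottile's formula for the product of a Schubert
polynomial with an elementary or a complete homogeneous symmetric
polynomial. We show that the two sides of the formula, viewed as
operators, satisfy the same commutation relation with divided
differences. On one side this is the Leibniz rule, and on the other it
amounts to cutting a word in two at a given letter. The argument uses no
geometry, and it assumes neither Monk's rule nor the classical Pieri's rule.
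\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of the flag manifold can be computed by divided
differences, as Bernstein-Gelfand-Gelfand~\cite{BGG} and
Demazure~\cite{Demazure} discovered. This led Lascoux and
Sch\"utzenberger~\cite{LS} to the Schubert polynomials $\Sch_w$, which
for $w\in S_n$ give a basis of the integral cohomology ring $H_n$ of the
manifold of flags in $\mathbb{C}^n$. Monk's rule~\cite{Monk} expands
$\Sch_w\cdot(x_1+\cdots+x_k)$ in this basis. Pieri's rule does the same
with $x_1+\cdots+x_k$ replaced by a complete homogeneous symmetric
polynomial $h_m$ or an elementary symmetric polynomial $e_m$ in
$x_1,\ldots,x_k$. These represent the special Schubert classes.

Write $t_{ab}$ for the transposition of $a$ and $b$, and $\ell(w)$ for the
length of $w$. A {\em $k$-chain} of length $m$ from $w$ to $w'$ is a
sequence $(a_1,b_1),\ldots,(a_m,b_m)$ such that
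$w'=wt_{a_1b_1}\cdots t_{a_mb_m}$ and
$$
a_j\leq k<b_j,\qquad
\ell(wt_{a_1b_1}\cdots t_{a_jb_j})=\ell(w)+j\qquad(1\leq j\leq m).
$$
Our purpose is to give a simple proof of the main theorem
of~\cite{Sottile}.

\begin{thm}[Sottile]\label{thm:main}
Let $w\in S_n$, $1\leq k\leq n$, and $m\geq 1$. The following hold in $H_n$.
\begin{enumerate}
\item[I.] $\Sch_w\cdot h_m(x_1,\ldots,x_k)=\sum\Sch_{w'}$, with one term
for each $w'$ reached from $w$ by a $k$-chain of length $m$ in $S_n$
having $b_1,\ldots,b_m$ distinct.
\item[II.] $\Sch_w\cdot e_m(x_1,\ldots,x_k)=\sum\Sch_{w'}$, with one term
for each $w'$ reached from $w$ by a $k$-chain of length $m$ in $S_n$
having $a_1,\ldots,a_m$ distinct.
\end{enumerate}
If the chains are taken in $S_\infty=\bigcup_n S_n$, both are identities
of polynomials.
\end{thm}

A version of this rule in terms of cycles appears in~\cite{LS}, with an
indication of an algebraic proof, and Bergeron and Billey~\cite{BB}
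conjectured another. Sottile's proof analyzes intersections of Schubert
varieties in order to reach the classical Pieri's rule on a Grassmannian.
Further proofs are in~\cite{BS,KK,Manivel,Veigneau,Winkel}, and the two
closest to ours are those of Postnikov~\cite{Postnikov} and
Liu~\cite{Liu}. Postnikov expresses the rule through the Bruhat operators
of Fomin and Kirillov~\cite{FK}, for an arbitrary set of variables. He
adjoins one variable at a time, cancels the unwanted terms using
relations in the Fomin-Kirillov algebra, and then invokes Monk's rule.
Liu first proves a positive formula for skew divided difference operators,
and then evaluates it on $e_m$ and $h_m$ using a specially chosen reduced
word. Their methods also give, respectively, quantum and twisted versions
of the rule, which we do not treat.

We adopt Postnikov's formulation: Theorem~\ref{thm:operator} below is the
form that \cite[Theorem~3.1]{Postnikov} takes in $H_n$. Our contribution
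is its proof, which applies a single divided difference to the asserted
answer. The resulting terms are in evident bijection with those demanded
by the Leibniz rule, and the theorem follows by induction on degree.
Thus there are no terms to cancel and no reduced words to choose. We need
neither the three-term relations of~\cite{FK} nor skew divided
differences, and Monk's rule is obtained as the case $m=1$.

Sections 2 and 3 recall the basic facts we use about Schubert polynomials
and the ring $H_n$. In Section 4 we derive Theorem~\ref{thm:main} from a
commutation relation, which is established in Section 5. Section 6
contains two examples.

\section{Schubert Polynomials}

A reference for this section is~\cite{Macdonald}. Let
$[n]=\{1,\ldots,n\}$ and $s_i=t_{i\,i+1}$ for $1\leq i<n$. Permutations
and operators are composed from right to left. The length $\ell(w)$ is
the number of inversions of $w$. We have $\ell(ws_i)=\ell(w)\pm1$, and for
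$a<b$,
\begin{equation}\label{eq:length}
\ell(wt_{ab})>\ell(w)\quad\Longleftrightarrow\quad w(a)<w(b).
\end{equation}

Let $s_i$ act on $\ZZ[x_1,\ldots,x_n]$ by exchanging $x_i$ and $x_{i+1}$.
The divided difference $\partial_if=(f-s_if)/(x_i-x_{i+1})$ obeys the
Leibniz rule
$\partial_i(gf)=(s_ig)\,\partial_if+(\partial_ig)\,f$.
The Schubert polynomials are determined by
$\Sch_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\begin{equation}\label{eq:schubert}
\partial_i\Sch_w=
\begin{cases}
\Sch_{ws_i}&\text{if }\ell(ws_i)=\ell(w)-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Each $\Sch_w$ is homogeneous of degree $\ell(w)$ and is unaffected by the
inclusion $S_n\subset S_{n+1}$. Those with $w\in S_n$ are a basis for the
$\ZZ$-span $M_n$ of the monomials dividing $\Sch_{n\cdots21}$.

For $A\subseteq[n]$, let $e_m(A)$ be the $m$th elementary symmetric
polynomial in the variables $x_a$ with $a\in A$, where $e_0(A)=1$. When an
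index $i$ has been fixed, we write
$$
A'=A\setminus\{i,i+1\},\qquad
\varepsilon=
\begin{cases}
1&\text{if }i\in A\text{ and }i+1\notin A,\\
-1&\text{if }i\notin A\text{ and }i+1\in A,\\
0&\text{otherwise.}
\end{cases}
$$
For $m\geq1$ we have $\partial_ie_m(A)=\varepsilon\,e_{m-1}(A')$. Indeed,
if $\varepsilon=0$ then $s_i$ fixes $e_m(A)$, and otherwise
$e_m(A)=e_m(A')+x_ae_{m-1}(A')$, where $a$ is whichever of $i,i+1$ lies in
$A$. The Leibniz rule now reads
\begin{equation}\label{eq:leibniz}
\partial_i\bigl(e_m(A)\,f\bigr)\ =\
e_m(s_iA)\,\partial_if+\varepsilon\,e_{m-1}(A')\,f.
\end{equation}

\section{Cohomology of the Flag Manifold}

By Borel's theorem~\cite{Borel}, $H_n$ is the quotient of
$\ZZ[x_1,\ldots,x_n]$ by the ideal generated by
$e_1([n]),\ldots,e_n([n])$, and the reader may take this as its
definition. The quotient map sends $M_n$ isomorphically onto $H_n$, so the
$\Sch_w$ with $w\in S_n$ are a basis of $H_n$~\cite{Macdonald}. By the
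Leibniz rule each $\partial_i$ preserves the ideal, and so acts on $H_n$.

We need two observations about this ring. First, if $g\in H_n$ is
homogeneous of positive degree, then
\begin{equation}\label{eq:test}
\partial_ig=0\ \text{ for all }i\quad\Longrightarrow\quad g=0.
\end{equation}
For if $\ell(w)>0$, then $\ell(ws_i)<\ell(w)$ for some $i$, and
by~\eqref{eq:schubert} the coefficient of $\Sch_w$ in $g$ equals that of
$\Sch_{ws_i}$ in $\partial_ig$.

Second, $\prod_{j=1}^n(1-x_jz)=1$ in $H_n[[z]]$, so that
$\prod_{j\leq k}(1-x_jz)^{-1}=\prod_{j>k}(1-x_jz)$. Comparing coefficients
of $z^m$ gives
\begin{equation}\label{eq:dual}
h_m(x_1,\ldots,x_k)\ =\ (-1)^m\,e_m([n]\setminus[k])\qquad\text{in }H_n.
\end{equation}

\section{Pieri's Rule and Bruhat Operators}

For $1\leq a<b\leq n$, the {\em Bruhat operators} $T_{ab}$ and $T_{ba}$
of~\cite{FK} are the linear maps on $H_n$ given by
$$
T_{ab}\,\Sch_w=
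\begin{cases}
\Sch_{wt_{ab}}&\text{if }\ell(wt_{ab})=\ell(w)+1,\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad T_{ba}=-T_{ab}.
$$
Of the quadratic relations among them found in~\cite{FK}, we use only the
following one.

\begin{lemma}\label{lemma:commute}
If $a,b,c,d$ are distinct, then $T_{ab}T_{cd}=T_{cd}T_{ab}$.
\end{lemma}

\begin{pf}
We may assume $a<b$ and $c<d$. Two steps each raise length by one exactly
when each raises length and together they raise it by two. So
by~\eqref{eq:length}, either product sends $\Sch_w$ to
$\Sch_{wt_{ab}t_{cd}}$ if $w(a)<w(b)$, $w(c)<w(d)$, and
$\ell(wt_{ab}t_{cd})=\ell(w)+2$, and to $0$ otherwise.
\end{pf}

Let $A\subseteq[n]$. An {\em $A$-arrangement} $L$ of size $m$ assigns to
each $b\in[n]\setminus A$ a word $L_b$, possibly empty, with letters in
$A$, so that these words have $m$ letters in all and no letter is used
twice. For a word $P=p_1\cdots p_r$ not containing $b$, put
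$T_{P,b}=T_{p_1b}\cdots T_{p_rb}$, which is the identity if $P$ is empty.
Define
$$
T_L=\prod_{b\in[n]\setminus A}T_{L_b,b}
\qquad\text{and}\qquad
E_m(A)=\sum_L T_L,
$$
the sum over all $A$-arrangements of size $m$. The factors $T_{L_b,b}$
involve disjoint sets of indices, so by Lemma~\ref{lemma:commute} their
order is immaterial. Note that $E_m(A)$ raises degree by $m$ and that
$E_0(A)=1$.

\begin{thm}\label{thm:operator}
For all $A\subseteq[n]$, $m\geq0$, and $f\in H_n$, we have
$e_m(A)\,f=E_m(A)\,f$.
\end{thm}

The reason is that $E_m(A)$ satisfies the analog of~\eqref{eq:leibniz},
as we prove in Section 5.

\begin{lemma}\label{lemma:key}
For $A\subseteq[n]$, $m\geq1$, and $1\leq i<n$,
$$
\partial_i\,E_m(A)\ =\ E_m(s_iA)\,\partial_i+\varepsilon\,E_{m-1}(A').
$$
\end{lemma}

\begin{pf}[Proof of Theorem~\ref{thm:operator}]
Let $D_m(A)f=e_m(A)f-E_m(A)f$. We take $f$ homogeneous and show that
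$D_m(A)f=0$ for all $A$, by induction on $m+\deg f$. This is clear if
$m=0$. If $m\geq1$, then \eqref{eq:leibniz} and Lemma~\ref{lemma:key}
give, for every $i$,
$$
\partial_i\bigl(D_m(A)f\bigr)\ =\
D_m(s_iA)\,\partial_if+\varepsilon\,D_{m-1}(A')f.
$$
Since $\partial_if$ is zero or has smaller degree than $f$, both terms on
the right vanish by induction. As $D_m(A)f$ is homogeneous of positive
degree, it is zero by~\eqref{eq:test}.
\end{pf}

It remains to translate arrangements into chains. As in~\cite{LS}
and~\cite[\S3]{Liu}, this is done by looking at cycles.

\begin{pf}[Proof of Theorem~\ref{thm:main}]
For an $A$-arrangement $L$, let $\zeta_L$ be the product of the disjoint
cycles $(b\ p_1\,\cdots\,p_r)=t_{p_rb}\cdots t_{p_1b}$, where $b\notin A$
and $L_b=p_1\cdots p_r$. Each word $L_b$ can be read off from the cycle
through $b$, so distinct $A$-arrangements $L$ have distinct $\zeta_L$.

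Consider any sequence $(a_1,b_1),\ldots,(a_m,b_m)$ in which the $a_j$ are
distinct elements of $A$ and the $b_j$ lie in $[n]\setminus A$. Let $L_b$
list the $a_j$ with $b_j=b$, in order of decreasing $j$. This defines an
$A$-arrangement $L$ of size $m$, and all of them arise in this way. Pairs
with different second entries are disjoint, so by
Lemma~\ref{lemma:commute},
$$
T_{a_mb_m}\cdots T_{a_1b_1}=T_L
\qquad\text{and}\qquad
t_{a_1b_1}\cdots t_{a_mb_m}=\zeta_L.
$$

Take $A=[k]$. Then $T_L\Sch_w$ equals $\Sch_{w\zeta_L}$ if the sequence is
a $k$-chain starting at $w$, and is $0$ if it is not. Hence the nonzero
terms of $E_m(A)\Sch_w=\sum_LT_L\Sch_w$ are the $\Sch_{w'}$ described in
II, and each occurs once because the $\zeta_L$ are distinct. So II follows
from Theorem~\ref{thm:operator}.

Next take $A=[n]\setminus[k]$. The same argument applies with every pair
reversed. Now it is the entries exceeding $k$ that are distinct, and the
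$m$ reversals contribute the sign $(-1)^m$. Thus I follows from
Theorem~\ref{thm:operator} and~\eqref{eq:dual}.

Finally, fix $w,k,m$. For all large $n$, both sides of I and of II lie in
$M_n$, so they agree as polynomials. In particular the sums do not depend
on $n$ once it is large, and they may be taken over $S_\infty$.
\end{pf}

\section{Commutation with Divided Differences}

We obtain Lemma~\ref{lemma:key} by moving $\partial_i$ past one Bruhat
operator at a time. The rule for doing so is a form of the lifting
property of the Bruhat order. It mirrors the twisted derivations of Fomin
and Kirillov~\cite{FK}; see also~\cite{Bazlov}.

\begin{lemma}\label{lemma:one}
Let $s=s_i$ and let $a,b\in[n]$ be distinct. Then
$$
\partial_i\,T_{ab}-T_{s(a)\,s(b)}\,\partial_i\ =\
\begin{cases}
1&\text{if }(a,b)=(i,i+1),\\
-1&\text{if }(a,b)=(i+1,i),\\
0&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{pf}
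Exchanging $a$ and $b$ negates both sides, so assume $a<b$. If
$(a,b)=(i,i+1)$, the left side is $\partial_iT_{ab}+T_{ab}\partial_i$.
When $w(i)<w(i+1)$, the first summand fixes $\Sch_w$ and the second kills
it. When $w(i)>w(i+1)$, the reverse happens. So the sum is $1$.

Otherwise $s(a)<s(b)$. Put $t=t_{ab}$, $t'=t_{s(a)\,s(b)}$, and
$v=wts=wst'$. Each of $\partial_iT_{ab}\Sch_w$ and
$T_{s(a)\,s(b)}\partial_i\Sch_w$ is either $\Sch_v$ or $0$, and by degree
both are $0$ unless $\ell(v)=\ell(w)$. Suppose then that
$\ell(v)=\ell(w)$, so that $wt=vs$ and $ws$ each have length
$\ell(w)\pm1$. It follows that the first expression is nonzero exactly
when $\ell(wt)>\ell(w)$, and the second exactly when
$\ell(wst')>\ell(ws)$. By~\eqref{eq:length}, each of these conditions says
that $w(a)<w(b)$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lemma:key}]
Applying $s=s_i$ to all letters and subscripts is a bijection
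$L\mapsto sL$ from $A$-arrangements to $sA$-arrangements. If neither
$T_{i\,i+1}$ nor $T_{i+1\,i}$ is a factor of $T_L$, then
$\partial_iT_L=T_{sL}\partial_i$ by Lemma~\ref{lemma:one}. When
$\varepsilon=0$ this accounts for every $L$, and we are done.

So let $\{i,i+1\}=\{a,b\}$ with $a\in A$ and $b\notin A$. Then
$A'=A\setminus\{a\}$ and $\partial_iT_{ab}=T_{ba}\partial_i+\varepsilon$.
The arrangements not yet accounted for are those in which $a$ is a letter
of $L_b$. For such an $L$, write $L_b=PaQ$ and
$T_L=T_{P,b}\,T_{ab}\,T_{Q,b}\,U$, where $U$ is the product of the
$T_{L_c,c}$ with $c\neq b$. None of $P,Q,U$ involves $a$ or $b$, so
Lemma~\ref{lemma:one} gives
\begin{align*}
\partial_i\,T_L
&\ =\ T_{P,a}\,(T_{ba}\,\partial_i+\varepsilon)\,T_{Q,b}\,U\\
&\ =\ T_{P,a}\,T_{ba}\,T_{Q,a}\,U\,\partial_i
   \ +\ \varepsilon\,T_{P,a}\,T_{Q,b}\,U\\
&\ =\ T_{sL}\,\partial_i\ +\ \varepsilon\,T_{L'}.
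\end{align*}
Here $L'$ is the $A'$-arrangement obtained by cutting $L_b$ at the letter
$a$: it has $L'_a=P$, $L'_b=Q$, and its other words are those of $L$.
Every $A'$-arrangement $L'$ of size $m-1$ comes from exactly one such $L$,
found by rejoining the pieces as $L_b=L'_a\,a\,L'_b$. Summing over all $L$
proves the lemma.
\end{pf}

\section{Examples}

We illustrate the cutting of words and the passage to chains, with $n=4$,
$A=\{1,2\}$, and $m=2$. There are six arrangements, and
$$
E_2(A)\ =\ T_{13}T_{23}+T_{23}T_{13}+T_{23}T_{14}
+T_{13}T_{24}+T_{14}T_{24}+T_{24}T_{14}.
$$

\begin{enumerate}
\item[I.] Let $i=2$, so that $a=2$ and $b=3$ in the proof of
Lemma~\ref{lemma:key}. Only the first three terms contain $T_{23}$. Their
words $L_3$ are $12$, $21$, and $2$, and cutting at the letter $2$ turns
these terms into $T_{12}$, $T_{13}$, and $T_{14}$. The sum of these is
$E_1(\{1\})$, in agreement with $\partial_2(x_1x_2)=x_1$.
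\smallskip

\item[II.] Apply $E_2(A)$ to $\Sch_{2143}=x_1(x_1+x_2+x_3)$. The second,
third, and sixth terms survive, and give
$$
\Sch_{4213}+\Sch_{3412}+\Sch_{3241}
\ =\ x_1^3x_2+x_1^2x_2^2+x_1^2x_2x_3
\ =\ x_1x_2\,\Sch_{2143}.
$$
The $2$-chains $(1,4),(2,3)$ and $(2,3),(1,4)$ both lead from $2143$ to
$3412$. They determine the same arrangement, so $\Sch_{3412}$ is counted
once.
\end{enumerate}

\end{document}
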